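\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\bH}{\mathbf H}

\theoremstyle{plain}
\newtheorem{BigThm}{Theorem}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
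\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The lowest cohomology of non-basic Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The categorical local Langlands correspondence attaches a coherent complex to each compact induction on each Newton stratum, and Hansen has conjectured that these complexes are sheaves. This would force a Rapoport-Zink space of dimension $d$ to have no compactly supported cohomology below degree $d+\langle 2\rho,\nu_b\rangle$. We show that both statements fail for $\GL_6$. For $\GL_n$, with Iwahori level and $b$ a translation, we find the optimal correction to the bound. It is zero for $n\le 5$, and grows at least quadratically in $n$.
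\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the degrees in which Rapoport-Zink spaces have $\ell$-adic cohomology. For a basic isocrystal, compactly supported cohomology is expected to begin in the middle degree. For a non-basic isocrystal, a conjecture of Hansen predicts that it begins later, by the dimension of a central leaf.

We disprove the second prediction, and determine what replaces it for a large family of spaces of EL type. The correction is the excess dimension of an elementary variety of pairs of triangular matrices.

We begin with the conjecture. We then state our results on Rapoport-Zink spaces, followed by the result on coherent sheaves that lies behind them.

\subsection{The expected range of degrees}

\subsubsection{}
Let $(G,b,\{\boldsymbol\mu\})$ be a local Shimura datum over $\Q_p$, and let $M$ be the associated local Shimura variety over $\mathbb C_p$ at some finite level. Set
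\[
d=\dim M,\qquad d_b=\langle 2\rho_G,\nu_b\rangle ,
\]
where $\nu_b$ is the dominant Newton cocharacter. Thus $d_b=0$ exactly when $b$ is basic. Let $J$ be the group of $\Q_p$-points of the $\sigma$-centralizer of $b$, and let $\Lambda=\overline{\Q}_\ell$ with $\ell\ne p$.

Hansen and Scholze conjecture that $M$ is a Stein space \cite[Conjecture 1.10]{Han1}; see \cite{Yang} for recent cases. That would give $H^i_c(M,\Lambda)=0$ for $i<d$. If $b$ is not basic, a contractible group of dimension $d_b$ acts freely on the space at infinite level. Artin vanishing for the quotient, which has dimension $d-d_b$, would give the stronger bound
\begin{equation}\label{expected}
H^i_c(M,\Lambda)=0\qquad\text{for } i<d+d_b .
\end{equation}

\subsubsection{}\label{conjecture}
The categorical conjecture of Fargues and Scholze \cite{FS} identifies compact sheaves on $\Bun_G$ with coherent complexes on the stack of Langlands parameters. For a compact open subgroup $K\subset J$, consider the sheaf
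\[
A_{b,K}=i_{b!}^{\mathrm{ren}}\,\ind_K^J\Lambda .
\]
Here $i_{b!}^{\mathrm{ren}}$ is extension by zero from the stratum of $b$, twisted by an unramified character and shifted by $[-d_b]$. Hansen \cite[\S 3.2]{Han2} calls the corresponding complexes \emph{generalized coherent Springer sheaves}, and conjectures that they lie in degree $0$ for every $b$ and $K$. For basic $b$, this expectation goes back to \cite{BCHN,Hel,Zhu2}. As we recall in \S\ref{ss:bun}, the conjecture implies (\ref{expected}).

\subsection{Rapoport-Zink spaces for $\GL_n$}

\subsubsection{}\label{data}
Let $F/\Q_p$ be unramified of degree $f$, put $q=p^f$, and let $G=\mathrm{Res}_{F/\Q_p}\GL_n$. Fix weakly decreasing $\lambda,\mu\in\Z^n$ with $\lambda\le\mu$ in the dominance order, and with $f\ge\mu_1$ and $\mu_n\ge0$. For $1\le j\le f$ let $r_j=\#\{i:\mu_i\ge j\}$. We obtain a local Shimura datum by setting
\[
\boldsymbol\mu=\big((1^{r_j},0^{n-r_j})\big)_{1\le j\le f},\qquad
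b=(p^\lambda,1,\dots,1)\in G(\breve\Q_p)=\GL_n(\breve\Q_p)^f .
\]

Let $M=M(f,\lambda,\mu)$ be its local Shimura variety at Iwahori level.This is the generic fiber of a Rapoport-Zink space \cite{RZ} of periodic chains of $p$-divisible groups with $\co_F$-action. The groups have height $nf$, signature $(r_1,\dots,r_f)$, and slopes $\lambda_i/f$. We have
\[
d=\langle2\rho,\mu\rangle,\qquad d_b=\langle 2\rho,\lambda\rangle ,
\]
where $\langle 2\rho,\lambda\rangle=\sum_{i<j}(\lambda_i-\lambda_j)$.

\begin{BigThm}\label{A}
Let $p$ be any prime, and take $n=6$, $f=8$, and
\[
\lambda=(6,6,4,4,2,2),\qquad \mu=(8,6,6,2,2,0).
\]
Then $d+d_b=56+32=88$, but
\[
H^{87}_c(M,\Lambda)\neq0 .
\]
In particular (\ref{expected}) is false, and no equivalence compatible with Hecke operators can carry all of the $A_{b,K}$ to sheaves.
\end{BigThm}

The $p$-divisible groups in this example have height $48$, signature $(5,5,3,3,3,3,1,1)$, and slopes $1/4$, $1/2$, $3/4$.

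\subsubsection{}
To state the correct bound, let $B\subset\GL_n$ be the group of upper triangular matrices over $\Lambda$, and let $\fn$ be the space of strictly upper triangular matrices. Define
\[
e_n=\dim\{(g,N)\in B\times\fn:\ gNg^{-1}=qN\}-\dim B .
\]
This integer does not depend on $q$.

\begin{BigThm}\label{B}
Fix $n$, and consider the spaces $M=M(f,\lambda,\mu)$.
\begin{enumerate}
\item We have $H^i_c(M,\Lambda)=0$ for all $i<d+d_b-e_n$.
\item There are a sum of positive roots $\theta\in\Z^n$ and a constant $q_0$ such that
\[
H_c^{d+d_b-e_n}(M,\Lambda)\ne0
\]
whenever $q\ge q_0$ and $\mu-\lambda=\theta$.
\item We have $e_n=0$ for $n\le5$, and $e_6=1$. If $n\ge 6m\ge 6$, then
\[
e_n\ge 3m^2-3m+1 .
\]
\end{enumerate}
\end{BigThm}

Thus (\ref{expected}) holds for all of these spaces if and only if $n\le5$. It cannot be repaired by subtracting a constant independent of the group.

\subsection{Coherent Springer complexes}

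\subsubsection{}
Let $\pi:\Loc_B\to\Loc$ be the map from the derived stack of unipotent Langlands parameters valued in $B$ to the stack of those valued in $\GL_n$. A dominant weight $\lambda$ gives a globally generated line bundle $\co(\lambda)$ on the flag variety, and hence a complex
\[
\cS_\lambda=R\pi_*\co(\lambda)
\]
on $\Loc$. Precise definitions are in \S\ref{ss:springer}. Zhu \cite{Zhu3} has proved the tame categorical correspondence with the stack of isocrystals in place of $\Bun_G$. In his equivalence, $\cS_\lambda$ is the generalized coherent Springer sheaf attached to $b$ and an Iwahori subgroup of $J$.

\begin{BigThm}\label{C}
The complex $\cS_\lambda$ lies in degrees $\ge -e_n$, and its cohomology in degree $-e_n$ is nonzero for all sufficiently dominant $\lambda$. If $n=6$, then $\mathcal H^{-1}(\cS_\lambda)\neq0$ for every dominant $\lambda$ with
\[
\lambda_2-\lambda_3\ge2,\qquad \lambda_4-\lambda_5\ge2 .
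\]
\end{BigThm}

\begin{remark}
That $\Loc_B$ can have excess dimension, and hence nontrivial derived structure, was observed by Hellmann \cite{Hel} and Zhu \cite{Zhu2}. Nevertheless $\cS_0$ is a sheaf, by work of Propp \cite{Pro} and Zhu \cite{Zhu3}. Our contribution is to show that the derived structure survives push-forward after a dominant twist, to locate it explicitly, and to find it in the cohomology of Rapoport-Zink spaces. The last step depends on Zhu's theorem, whose relevant parts are stated as Theorem \ref{zhu}. Theorem \ref{C} does not depend on it.
\end{remark}

\subsection{Consequences and remaining questions}

\subsubsection{}
The level structure is essential. At hyperspecial level the formal scheme is formally smooth, and its reduced scheme has dimension at most $(d-d_b)/2$ by \cite{Ham}. The argument of Proposition \ref{tubes} then proves (\ref{expected}).

\subsubsection{}
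Koshikawa and Shin have conjectured a range of degrees for the cohomology of local shtuka spaces. For basic $b$ and minuscule cocharacters, its lower end would follow from the Stein conjecture \cite[Remark 6.3.2]{KS}; see also the introduction of \cite{Yang}. Theorem \ref{A} excludes any version of this lower bound for the full cohomology that includes the shift by $d_b$. It does not conflict with the basic case, or with the Stein conjecture.

\subsubsection{}
We do not compute $e_n$ for large $n$. Nor do we determine the optimal bound at deeper level, or for isocrystals that are not represented by translations. It would be interesting to decide (\ref{expected}) for $p$-divisible groups without extra endomorphisms.

\subsection{Plan of the paper}
In \S\ref{s:spectral} we study the Koszul complex that defines $\Loc_B$, and prove Theorem \ref{C} and Theorem \ref{B}(iii). In \S\ref{s:RZ} we express the cohomology of $M$ in terms of an affine Deligne-Lusztig variety, by placing the formal scheme inside an integral model of a Shimura variety. The two computations are compared in \S\ref{s:main}, where the remaining claims are proved. An appendix records the commutative algebra that we use.

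\subsection{Notation}
Tate twists are ignored, and $\ind$ denotes compact induction. We write $H=\GL_n$, viewed over $\Lambda$, with Lie algebra $\fh$ and diagonal torus $T$. The positive roots are the weights of $\fn$. For $\chi\in\Z^n$, let $\Lambda(\chi)$ be the corresponding character of $B$, and let $w_0\chi$ be $\chi$ with its entries reversed. The irreducible representation $V_\lambda$ of highest weight $\lambda$ has $\Lambda(w_0\lambda)$ as a $B$-quotient.

\section{Parameters with values in a Borel subgroup}\label{s:spectral}

Until \S\ref{ss:springer}, the scalar $q\in\Lambda^\times$ is only assumed to have infinite order.

\subsection{The excess dimension}

\subsubsection{}
The group $B$ acts on $B\times\fn$ by conjugation, and
\[
(g,N)\mapsto \Ad(g)N-qN
\]
is an equivariant section of the trivial bundle with fiber $\fn$. Let $Z$ be its zero scheme, and let $\cK$ be its Koszul complex, placed in degrees $\le0$. Abbreviate
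\[
e=e_n=\dim Z-\dim B .
\]
As $Z$ contains $B\times\{0\}$, we have $e\ge0$. The codimension of $Z$ is $\dim\fn-e$, so Lemma \ref{koszul} gives
\begin{equation}\label{amplitude}
H^i(\cK)=0\quad\text{for } i<-e,\qquad H^{-e}(\cK)\ne0 .
\end{equation}

\begin{proposition}\label{excess}
The integer $e_n$ is independent of $q$. It is $0$ for $n\le5$, it is $1$ for $n=6$, and it is at least $3m^2-3m+1$ for $n\ge6m\ge6$.
\end{proposition}

\begin{proof}
For $N\ne0$, the scalars $c$ with $cN\in\Ad(B)N$ form a closed subgroup of $\mathbb G_m$, namely the image of the stabilizer of the line through $N$. This subgroup contains $q$ if and only if it is all of $\mathbb G_m$. Hence the image of $Z\to\fn$ is independent of $q$. The fiber over a point $N$ of the image is a coset of the centralizer $B_N$. This proves the first claim.

Let $\fn_{(k)}$ be the union of the $B$-orbits of dimension $k$. The same description of the fibers shows that
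\[
e_n\le\max\nolimits_k\,(\dim\fn_{(k)}-k).
\]
The right hand side is the modality of the action of $B$ on $\fn$. By the classification of orbits in \cite{BH}, it is $0$ for $n\le5$ and $1$ for $n=6$.

For the lower bound, put $n'=n-6m$ and consider the diagonal matrices
\[
s=\mathrm{diag}(zq^3\,1_m,\ zq^2\,1_{2m},\ zq\,1_{2m},\ z\,1_m,\ y_1,\dots,y_{n'})
\]
with $(z,y_1,\dots,y_{n'})$ general. The centralizer of $s$ in $B$ has dimension $5m^2+3m+n'$, and the $q$-eigenspace of $\Ad(s)$ on $\fn$ has dimension $8m^2$. Distinct elements of $T$ are not conjugate under $B$. Therefore the $B$-conjugates of the pairs $(s,N)\in Z$ form a set of dimension
\[
\dim B-(5m^2+3m+n')+(1+n')+8m^2=\dim B+3m^2-3m+1 . \qedhere
\]
\end{proof}

\subsection{Eigenvectors in Koszul cohomology}

\subsubsection{}
Call $\theta\in\Z^n$ an \emph{excess weight} for $q$ if there is an injection of $B$-modules
\[
\Lambda(w_0\theta)\hookrightarrow H^{-e}(\cK).
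\]
Every weight of $T$ in $\cK$ is a sum of negative roots. Hence an excess weight is a sum, possibly empty, of positive roots.

\begin{proposition}\label{uniform}
Every $q$ has an excess weight. Moreover, there is a single $\theta$ that is an excess weight for all but finitely many $q$.
\end{proposition}

\begin{proof}
A nonzero algebraic representation of $B$ has an eigenvector, so the first claim follows from (\ref{amplitude}).

For the second, form the Koszul complex over $\Lambda[t^{\pm1}]$, with $t$ in place of $q$. The first paragraph of the proof of Proposition \ref{excess} applies over an algebraic closure of $\Lambda(t)$. Thus the cohomology in degree $-e$ is nonzero over $\Lambda(t)$, and it contains a $B$-eigenvector $v$.

By generic freeness, after inverting one polynomial in $t$ we may assume that all cohomology modules are free over the base ring and that $v$ is defined over that ring. Formation of cohomology then commutes with specialization. The specialization of $v$ at $t=q$ is an eigenvector of the same weight, and it is nonzero for all but finitely many $q$.
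\end{proof}

\begin{proposition}\label{six}
If $n=6$, then $\theta=(2,0,2,-2,0,-2)$ is an excess weight for every $q$.
\end{proposition}

\begin{proof}
Let $s=\mathrm{diag}(q^3,q^2,q^2,q,q,1)$, and let $D\subset T$ be the set of its nonzero scalar multiples. Let $B_s$ be its centralizer in $B$. Write $\fn_1$ and $\fn_q$ for the eigenspaces of $\Ad(s)$ on $\fn$ with eigenvalues $1$ and $q$.

The $B$-conjugates of elements of $D$ are the matrices $g\in B$ that have diagonal $zs$ for some $z$ and satisfy $\prod_{i=0}^3(g-zq^i)=0$. They form a closed subvariety of $B$, isomorphic to $B/B_s\times D$. It follows that
\[
\Sigma=B\times^{B_s}(D\times\fn_q)
\]
is a smooth, closed, $B$-stable subvariety of $Z$. Both $B_s$ and $\fn_q$ have dimension $8$. By Proposition \ref{excess},
\[
\dim\Sigma=\dim B+1=\dim Z .
\]
Lemma \ref{koszul} now provides a $B$-equivariant injection
\begin{equation}\label{sigma}
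\Gamma\big(\Sigma,\ \omega_\Sigma\otimes\omega_{B\times\fn}^{-1}\big)\otimes\det\fn^\vee\hookrightarrow H^{-1}(\cK).
\end{equation}

For a $T$-module $U$, write $|U|$ for the sum of its weights. A translation invariant volume form on $B\times\fn$ is a $B$-eigenvector of weight $-2|\fn|$. The restriction of $\omega_\Sigma$ to $D\times\fn_q$ has a generator on which $B_s$ acts with weight $-(|\fn|-|\fn_1|)-|\fn_q|$. This character of $B_s$ extends to $B$, so the generator extends to a $B$-eigensection of $\omega_\Sigma$ of the same weight. Thus the left hand side of (\ref{sigma}) contains an eigenvector of weight
\[
\big(-|\fn|+|\fn_1|-|\fn_q|\big)+2|\fn|-|\fn|=|\fn_1|-|\fn_q| .
\]
Finally,
\[
|\fn_1|=(0,1,-1,1,-1,0),\qquad |\fn_q|=(2,1,1,-1,-1,-2),
\]
and the difference is $(-2,0,-2,2,0,2)=w_0\theta$.
\end{proof}

\subsection{The complexes $\cS_\lambda$}\label{ss:springer}

From now on $q$ is a power of $p$.

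\subsubsection{}
Let $\Loc$ be the quotient by $H$ of the derived zero locus in $H\times\fh$ of the $\fh$-valued function $\Ad(g)N-qN$. Let $\Loc_B$ be the quotient by $B$ of the derived scheme $\mathrm{Spec}(\cK)$. The natural map
\[
\pi:\Loc_B\to\Loc
\]
is schematic and proper. Let $\co(\lambda)$ be the line bundle on $\Loc_B$ defined by $\Lambda(w_0\lambda)$, and set $\cS_\lambda=R\pi_*\co(\lambda)$. A finite-dimensional representation $V$ of $H$ defines a vector bundle $V\otimes\co$ on $\Loc$.

\begin{proposition}\label{bottom}
The complex $\cS_\lambda$ lies in degrees $\ge-e$. If $\theta$ is an excess weight, $\mu=\lambda+\theta$ is dominant, and $V$ contains $V_\mu$, then
\[
\Ext^{-e}(V\otimes\co,\cS_\lambda)\ne0 .
\]
In particular $\mathcal H^{-e}(\cS_\lambda)\ne0$.
\end{proposition}

\begin{proof}
The first claim follows from (\ref{amplitude}) and the left exactness of $R\pi_*$. By adjunction,
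\[
\RHom(V\otimes\co,\cS_\lambda)=R\Gamma\big(B,\ V^\vee\otimes\cK\otimes\Lambda(w_0\lambda)\big).
\]
Again by (\ref{amplitude}), the cohomology of this complex in degree $-e$ is
\[
\Hom_B\big(V,\ H^{-e}(\cK)\otimes\Lambda(w_0\lambda)\big).
\]
This contains $\Hom_B(V_\mu,\Lambda(w_0\mu))$, which is nonzero.
\end{proof}

Theorem \ref{C} follows from Propositions \ref{uniform}, \ref{six} and \ref{bottom}. For $n=6$ and $\lambda$ dominant, the two inequalities in the theorem say exactly that $\lambda+(2,0,2,-2,0,-2)$ is dominant.

\subsubsection{}
Iwahori level corresponds to $\cS_0$ rather than to $\co$, so we must compare the two. The next statement is known from \cite{BCHN,Zhu3}, where $\co$ is the antispherical summand. We include a direct proof.

\begin{proposition}\label{split}
The structure sheaf of $\Loc$ is a direct summand of $\cS_0$.
\end{proposition}

\begin{proof}
We work equivariantly on the atlas of $\Loc$ inside $H\times\fh$. Over it, $\Loc_B$ becomes the derived zero locus of a section of the bundle with fiber $\fn$ on $H\times^B(B\times\fn)$. By adjunction, both derived schemes have dualizing complex $\co[\dim H]$, equivariantly. The trace map of Grothendieck duality therefore gives a composition
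\[
\co\to R\pi_*\co\to\co ,
\]
which is multiplication by an invariant function $c(g,N)$. The trivialization of the dualizing complex upstairs may be multiplied by any character of $B$, evaluated at $g$. We will choose it so that $c$ is a nonzero constant.

The ring of functions on the atlas is graded by the degree in $N$. Conjugating the universal point by $g$ gives $c(g,N)=c(g,qN)$. Hence $c$ has degree $0$, and is a class function on $H$. It suffices to compute it at a general $t\in T$.

Near $t$, the operator $\Ad(g)-q$ is invertible. So $N=0$ there, and $\pi$ is the finite \'etale map $H\times^BB\to H$. Its Jacobian is $\pm\prod_{\alpha>0}(1-\alpha(t))$, up to a character. Eliminating $N$ divides the volume form downstairs by $\det(\Ad(t)-q\mid\fh)$, and the one upstairs by $\det(\Ad(t)-q\mid\fn)$. Up to a sign and a character, the ratio of the upper form to the lower one is therefore
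\[
(1-q)^n\prod_{\alpha>0}\frac{1-q\alpha(t)}{1-\alpha(t)} .
\]
Absorb the sign and the character into the trivialization. Summing over the fiber of $\pi$, and using Macdonald's identity \cite{Mac}, we find
\[
c=(1-q)^n\sum_{w\in S_n}\prod_{\alpha>0}\frac{1-q\alpha(wt)}{1-\alpha(wt)}
=(1-q)^n\sum_{w\in S_n}q^{\mathrm{length}(w)}\ne0 . \qedhere
\]
\end{proof}

\begin{corollary}\label{ext}
For every $V$, we have $\Ext^i(V\otimes\cS_0,\cS_\lambda)=0$ when $i<-e$. Under the hypotheses of Proposition \ref{bottom},
\[
\Ext^{-e}(V\otimes\cS_0,\cS_\lambda)\ne0 .
\]
\end{corollary}

\begin{proof}
The complex $\cS_0$ is concentrated in degree $0$ by \cite{Pro,Zhu3}, while $\cS_\lambda$ lies in degrees $\ge-e$. This proves the vanishing. The nonvanishing follows from Propositions \ref{bottom} and \ref{split}.
\end{proof}

\section{Rapoport-Zink spaces and affine Deligne-Lusztig varieties}\label{s:RZ}

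For the rest of the paper, fix data $(f,\lambda,\mu)$ as in \S\ref{data}.

\subsection{The reduced scheme}

\subsubsection{}\label{X}
Let $I$ be the standard Iwahori subgroup of the loop group $LG$, and let $\Fl=LG/I$ be the Witt vector affine flag variety over $\overline{\mathbb F}_p$. Let $\cM$ be the Rapoport-Zink formal scheme with generic fiber $M$. Dieudonn\'e theory identifies the perfection of $\cM^{\mathrm{red}}$ with
\[
X=\{gI\in\Fl:\ g^{-1}b\sigma(g)\in I\,\mathrm{Adm}(\boldsymbol\mu)\,I\};
\]
compare \cite{Zhu1}. The group $J$ is the centralizer of $\lambda$ in $\GL_n(F)$, and so is a product of general linear groups over $F$. It acts on $X$, with the following properties.
\begin{itemize}
\item The scheme $X$ is locally perfectly of finite type, and its irreducible components are perfections of projective varieties \cite[Proposition 2.32]{RZ}.
\item There is a quasi-compact subset whose $J$-translates cover $X$ \cite{RZ2}.
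\item If $Y\subset X$ is quasi-compact, then $Y$ is fixed by an open subgroup of $J$, and the set $\{j\in J: jY\cap Y\ne\emptyset\}$ is bounded. This holds because $Y$ is bounded in $\Fl$.
\end{itemize}

\subsubsection{}
Let $\cF$ be an $I$-equivariant constructible complex on $\Fl$, supported on the admissible locus. Pulling it back along
\[
X\to I\backslash LG/I,\qquad g\mapsto g^{-1}b\sigma(g),
\]
gives a $J$-equivariant complex on $X$, which we denote by $\cF_b$. Our main example is the central sheaf $\cZ$ attached to $\boldsymbol\mu$. This is the perverse sheaf of nearby cycles on the local model \cite{AGLR,ALWY}.

Define a smooth representation of $J$ by
\[
\bH^i=\varinjlim\nolimits_Y H^{-i}(Y,\cZ_b)^\vee ,
\]
where $Y$ runs over the quasi-compact closed subschemes of $X$.

\subsection{Comparison with the generic fiber}

\begin{proposition}\label{tubes}
There are isomorphisms of vector spaces $H^{d+i}_c(M,\Lambda)\cong\bH^i$.
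\end{proposition}

\begin{proof}
Choose a totally real field of degree $f$ in which $p$ is inert, and an imaginary quadratic field in which $p$ splits. Over their compositum, choose a hermitian space with signatures $(r_j,n-r_j)$. This defines a Shimura variety of PEL type whose group at $p$ is $G\times\mathbb G_m$. Let $S$ be its integral model with Iwahori level at $p$. The Newton class of $b$ occurs in the special fiber at hyperspecial level \cite{VW}. Hence there is a uniformization morphism from $\cM$ to the $p$-adic completion of $S$.

Let $Y\subset X$ be closed and quasi-compact. Only finitely many elements of a discrete subgroup of $J$ can move a point of $Y$ into $Y$. By \cite[Theorem 6.23]{RZ}, if the level away from $p$ is small enough, the uniformization morphism identifies the completion of $\cM$ along $Y$ with the completion of $S$ along a closed subscheme.

The local model diagram identifies $R\Psi_S\Lambda[d]$ with the pullback of $\cZ$, and its restriction to $Y$ is $\cZ_b$. Let $M_Y\subset M$ be the tube over $Y$. Berkovich's comparison theorem \cite[Theorem 3.1]{Ber} computes the cohomology of a tube by restricting nearby cycles. It gives
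\[
H^{d-i}(M_Y,\Lambda)\cong H^{-i}(Y,\cZ_b).
\]
The space $M_Y$ is smooth and partially proper of dimension $d$. By Poincar\'e duality,
\[
H^{d+i}_c(M_Y,\Lambda)\cong H^{-i}(Y,\cZ_b)^\vee .
\]
These isomorphisms are first obtained with finite coefficients. They pass to $\Lambda$ because the cohomology of such a tube, with or without supports, is already attained on sufficiently large quasi-compact subtubes \cite{Hub}.

The isomorphisms are compatible with enlarging $Y$. They are also compatible with shrinking the level away from $p$, since the transition maps are \'etale. Every quasi-compact open subset of $M$ lies in some $M_Y$, so the claim follows by passing to the limit.
\end{proof}

\subsection{A duality statement}

The following is the analogue for $X$ of the duality between Poincar\'e and Zelevinsky involutions studied by Fargues and Mieda; see \cite{Mie}.

\begin{proposition}\label{duality}
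For every compact open subgroup $K\subset J$,
\[
(\bH^i)^K\cong\Ext^i_J\big(R\Gamma_c(X,\cZ_b),\ \ind_K^J\Lambda\big).
\]
\end{proposition}

\begin{proof}
Let $\mathcal G$ be any smoothly $J$-equivariant constructible complex on $X$, and let $Y\subset X$ be closed, quasi-compact and $K$-stable. By \S\ref{X}, the map $J\times^KY\to X$ is finite. It induces
\[
R\Gamma_c(X,\mathcal G)\to\ind_K^JR\Gamma(Y,\mathcal G).
\]
Composition with these maps defines a morphism, natural in $\mathcal G$,
\begin{equation}\label{dualmap}
\varinjlim\nolimits_Y\RHom_K\big(R\Gamma(Y,\mathcal G),\Lambda\big)\to
\RHom_J\big(R\Gamma_c(X,\mathcal G),\ind_K^J\Lambda\big).
\end{equation}
We show that it is an isomorphism by induction on the dimension of the support of $\mathcal G$.

Let $X'$ be the disjoint union of the irreducible components of the closure of the support, and let $a:X'\to X$ be the natural finite map. The cone of $\mathcal G\to a_*a^*\mathcal G$ has support of smaller dimension, so it is enough to treat $a_*a^*\mathcal G$. The sets $a^{-1}(Y)$ are cofinal among the quasi-compact closed subsets of $X'$, and we may therefore replace $X$ by $X'$.

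There are finitely many orbits of components. This reduces us to the case $X=J\times^{K'}Y'$, with $K'$ compact open and $Y'$ proper. Put $W=R\Gamma(Y',\mathcal G)$, a complex with finite-dimensional cohomology. Then $R\Gamma_c(X,\mathcal G)=\ind_{K'}^JW$. By Frobenius reciprocity and the Mackey formula, (\ref{dualmap}) is the identity map of
\[
\bigoplus_{j\in K\backslash J/K'}\RHom_{K\cap jK'j^{-1}}(jW,\Lambda).
\]
Taking $\mathcal G=\cZ_b$ proves the proposition, since $K$-invariants are exact.
\end{proof}

\section{The lowest degree of cohomology}\label{s:main}

\subsection{The unipotent categorical correspondence}

\subsubsection{}\label{shapiro}
The dual group of $G$ is $H^f$, with Frobenius permuting the factors cyclically. Its unipotent parameters are the tuples $(g_j,N_j)_{j\in\Z/f}$ with $\Ad(g_j)N_{j+1}=pN_j$, taken up to the action of $H^f$. We may normalize all but one of the $g_j$ to be $1$, and then eliminate all but one of the $N_j$. This identifies the derived stack of unipotent parameters with $\Loc$, and its Borel analogue with $\Loc_B$.

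Under this identification, the line bundle of the weight $(\lambda,0,\dots,0)$ becomes $\co(\lambda)$. The representation of $H^f$ with highest weight $\boldsymbol\mu$ becomes
\[
V=\bigotimes\nolimits_{j=1}^f\wedge^{r_j}(\Lambda^n).
\]
The highest weight of $V$ is $\mu$, so $V$ contains $V_\mu$.

\subsubsection{}
Let $\mathrm{Isoc}_G$ be the quotient of $LG$ by $\sigma$-conjugation. Zhu \cite{Zhu3} constructs a category $\mathrm{Shv}(\mathrm{Isoc}_G)$ of $\Lambda$-sheaves, and a functor $\Ch$ to it from equivariant complexes on $\Fl$. The functor is given by pull and push along
\[
I\backslash LG/I\leftarrow LG/\Ad_\sigma I\to\mathrm{Isoc}_G .
\]
Restriction to the stratum of $b$ is a functor $i_b^*$ to complexes of smooth $J$-representations. It has a right adjoint $i_{b*}$.

Let $\nabla_\lambda$ be the $*$-extension of the constant perverse sheaf on $IbI/I$, and let $I_b=J\cap I$, an Iwahori subgroup of $J$. We use the following results of \cite{Zhu3}.

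\begin{theorem}[Zhu]\label{zhu}
\ 
\begin{enumerate}
\item There is an isomorphism $i_b^*\Ch(\cZ)\cong R\Gamma_c(X,\cZ_b)[-2d_b]$. The cohomology groups of this complex are unipotent representations of $J$.
\item There is an isomorphism $\Ch(\nabla_\lambda)\cong i_{b*}(\ind_{I_b}^J\Lambda)[-d_b]$.
\item The unipotent part of $\mathrm{Shv}(\mathrm{Isoc}_G)$ is equivalent to the category of ind-coherent complexes on $\Loc$, in such a way that
\[
\Ch(\cZ)\mapsto V\otimes\cS_0,\qquad\Ch(\nabla_\lambda)\mapsto\cS_\lambda .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is base change, and (ii) reflects the fact that $b$ is a $\sigma$-straight element of length $d_b$. Part (iii) is the categorical trace of Bezrukavnikov's equivalence \cite{Bez}, applied to a central sheaf and to a Wakimoto sheaf.

Conventions differ by $q\leftrightarrow q^{-1}$ and by the Chevalley involution. Neither change affects the groups in Corollary \ref{ext}. What matters is that $\nabla_\lambda$ corresponds to the line bundle that is a \emph{quotient} of $V_\lambda\otimes\co$. This is built into the construction of \cite{AB}, where the quotient map corresponds to the adjunction map from the central sheaf of $V_\lambda$ to $\nabla_\lambda$.
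\end{remark}

\subsection{The main results}

\begin{proposition}\label{formula}
For every $i$ there is an isomorphism
\[
(\bH^{d_b+i})^{I_b}\cong\Ext^i(V\otimes\cS_0,\cS_\lambda).
\]
This group vanishes if and only if $H_c^{d+d_b+i}(M,\Lambda)=0$.
\end{proposition}

\begin{proof}
Abbreviate $C=R\Gamma_c(X,\cZ_b)$. Theorem \ref{zhu} and adjunction give
\begin{align*}
\RHom(V\otimes\cS_0,\cS_\lambda)
&\cong\RHom\big(\Ch(\cZ),\Ch(\nabla_\lambda)\big)\\
&\cong\RHom_J\big(C[-2d_b],\ \ind_{I_b}^J\Lambda[-d_b]\big)\\
&\cong\RHom_J\big(C,\ind_{I_b}^J\Lambda\big)[d_b].
\end{align*}
The first claim now follows from Proposition \ref{duality}.

By Proposition \ref{tubes}, it remains to show that $(\bH^k)^{I_b}=0$ implies $\bH^k=0$. Since $J$ is a product of general linear groups over $F$, its unipotent representations are those of the Iwahori block. Hence $C$ lies in this block. For any compact open $K$, the component of $\ind_K^J\Lambda$ in the Iwahori block is finitely generated and projective. It is therefore a summand of a finite sum of copies of $\ind_{I_b}^J\Lambda$. If $(\bH^k)^{I_b}=0$, Proposition \ref{duality} shows that $(\bH^k)^K=0$ for every $K$. As $\bH^k$ is smooth, it vanishes.
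\end{proof}

\begin{theorem}\label{final}
We have $H_c^i(M,\Lambda)=0$ for $i<d+d_b-e_n$. If $\mu-\lambda$ is an excess weight for $q$, then
\[
H_c^{d+d_b-e_n}(M,\Lambda)\ne0 .
\]
\end{theorem}

\begin{proof}
Combine Proposition \ref{formula} with Corollary \ref{ext}, recalling from \S\ref{shapiro} that $V$ contains $V_\mu$.
\end{proof}

\subsubsection{}
Theorem \ref{B} follows from Theorem \ref{final} and Propositions \ref{excess} and \ref{uniform}. Data as in part (ii) do exist. One first fixes $\theta$ as in Proposition \ref{uniform}, then chooses a dominant $\lambda$ for which $\lambda+\theta$ is dominant with nonnegative entries, and finally takes $f$ large.

In the situation of Theorem \ref{A}, we have $\mu-\lambda=(2,0,2,-2,0,-2)$. This is an excess weight by Proposition \ref{six}, and $e_6=1$. Hence $H_c^{87}(M,\Lambda)\ne0$.

\subsection{Sheaves on $\Bun_G$}\label{ss:bun}

We finish by proving the last assertion of Theorem \ref{A}. The sheaves $A_{b,K}$ are those of \S\ref{conjecture}, and $I_1\subset G(\Q_p)$ is the Iwahori subgroup.

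\begin{corollary}
Take $G$ and $b$ as in Theorem \ref{A}, and let $K\subset J$ be sufficiently small. Suppose we are given a fully faithful exact functor from compact sheaves on $\Bun_G$ to coherent complexes on the stack of Langlands parameters. Assume that it carries each Hecke operator to the tensor product with a vector bundle. Then it cannot send both $A_{1,I_1}$ and $A_{b,K}$ to sheaves in degree $0$.
\end{corollary}

\begin{proof}
Let $M_\infty$ be the space at infinite level. The automorphism group of the $G$-bundle defined by $b$ is $\widetilde J^\circ\rtimes J$. Here $\widetilde J^\circ$ is an iterated extension of positive Banach-Colmez spaces of total dimension $d_b$, and its compactly supported cohomology is $\Lambda[-2d_b]$; see \cite[\S III.5, \S V.2]{FS}.

Let $T_{\boldsymbol\mu}$ be the Hecke operator whose fiber between the strata of $b$ and $1$ is $M_\infty$. It has a left adjoint $T_{\boldsymbol\mu}^\vee$, which is again a Hecke operator. Base change, as in \cite[\S IX.3]{FS}, gives
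\[
i_1^*T_{\boldsymbol\mu}A_{b,K}\cong R\Gamma_c\big(M_\infty/\widetilde J^\circ K,\Lambda\big)[d-d_b]
\cong R\Gamma_c(M_\infty,\Lambda)^K[d+d_b].
\]
Taking $I_1$-invariants, we obtain
\[
\Ext^i\big(T_{\boldsymbol\mu}^\vee A_{1,I_1},A_{b,K}\big)\cong H_c^{d+d_b+i}(M,\Lambda)^K .
\]
For $i=-1$ and $K$ small, the right hand side is nonzero. If both objects were sent to sheaves, the left hand side would be a negative Ext group between two sheaves, and so would vanish.
\end{proof}

The same calculation, at arbitrary level, shows that the conjecture of \S\ref{conjecture} implies (\ref{expected}).

\appendix
\section{Koszul complexes}

We record the standard facts used in \S\ref{s:spectral}, in a form that keeps track of group actions.

\subsection{The lowest cohomology module}
Let $R$ be the coordinate ring of a smooth connected affine variety, and let $E$ be a free $R$-module of rank $r$. Fix a section of $E$, with Koszul complex $\cK$ in degrees $[-r,0]$. Assume that its zero scheme $Z=\mathrm{Spec}(R/\mathfrak a)$ is nonempty, of codimension $c$.

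\begin{lemma}\label{koszul}
We have $H^i(\cK)=0$ for $i<c-r$, and
\[
H^{c-r}(\cK)\cong\Ext^c_R(R/\mathfrak a,R)\otimes\det E^\vee\ne0 .
\]
If $\Sigma\subset Z$ is a smooth closed subvariety of codimension $c$ in $\mathrm{Spec}(R)$, there is an injection
\[
\Gamma(\Sigma,\omega_\Sigma\otimes\omega_R^{-1})\otimes_R\det E^\vee\hookrightarrow H^{c-r}(\cK).
\]
Both maps are equivariant for any algebraic group acting on the data.
\end{lemma}

\begin{proof}
The ideal $\mathfrak a$ has grade $c$. Hence $\Ext^j_R(P,R)=0$ for $j<c$ and every finitely generated module $P$ killed by $\mathfrak a$, while $\Ext^c_R(R/\mathfrak a,R)\neq0$.

All cohomology modules of $\cK$ are killed by $\mathfrak a$. It follows that $\Hom_R(\cK,R)$ has no cohomology below degree $c$, and that the augmentation $\cK\to R/\mathfrak a$ identifies its cohomology in degree $c$ with $\Ext^c_R(R/\mathfrak a,R)$. The first claim follows from the self-duality
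\[
\cK\cong\Hom_R(\cK,R)\otimes\det E^\vee[r].
\]

The kernel $P$ of $R/\mathfrak a\to\co(\Sigma)$ satisfies $\Ext_R^{c-1}(P,R)=0$. Thus $\Ext^c_R(\co(\Sigma),R)$ injects into $\Ext^c_R(R/\mathfrak a,R)$. The former module is $\Gamma(\Sigma,\omega_\Sigma\otimes\omega_R^{-1})$, by the fundamental local isomorphism. All of these maps are canonical, and hence equivariant.
\end{proof}

\begin{thebibliography}{AGLR}

\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c co, and T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[ALWY]{ALWY} J. Ansch\"utz, J. Louren\c co, Z. Wu, and J. Yu, \emph{Gaitsgory's central functor and the Arkhipov-Bezrukavnikov equivalence in mixed characteristic}, arXiv:2311.04043.

\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009).

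\bibitem[BCHN]{BCHN} D. Ben-Zvi, H. Chen, D. Helm, and D. Nadler, \emph{Coherent Springer theory and the categorical Deligne-Langlands correspondence}, Invent. Math. \textbf{235} (2024).

\bibitem[Ber]{Ber} V. Berkovich, \emph{Vanishing cycles for formal schemes II}, Invent. Math. \textbf{125} (1996).

\bibitem[Bez]{Bez} R. Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[BH]{BH} H. B\"urgstein and W. Hesselink, \emph{Algorithmic orbit classification for some Borel group actions}, Compositio Math. \textbf{61} (1987).

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Ham]{Ham} P. Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. \textbf{164} (2015).

\bibitem[Han1]{Han1} D. Hansen, \emph{On the supercuspidal cohomology of basic local Shimura varieties}, preprint.

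\bibitem[Han2]{Han2} D. Hansen, \emph{Beijing notes on the categorical local Langlands conjecture}, arXiv:2310.04533.

\bibitem[Hel]{Hel} E. Hellmann, \emph{On the derived category of the Iwahori-Hecke algebra}, Compositio Math. \textbf{159} (2023).

\bibitem[Hub]{Hub} R. Huber, \emph{A finiteness result for the compactly supported cohomology of rigid analytic varieties}, and \emph{A finiteness result for direct image sheaves on the \'etale site of rigid analytic varieties}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[KS]{KS} T. Koshikawa and S. W. Shin, preprint (2026), as cited in \cite{Yang}.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. \textbf{199} (1972).

\bibitem[Mie]{Mie} Y. Mieda, \emph{Zelevinsky involution and $\ell$-adic cohomology of the Rapoport-Zink tower}, preprint (2014).

\bibitem[Pro]{Pro} O. Propp, \emph{A coherent categorification of the asymptotic affine Hecke algebra}, Ph.D. thesis, MIT, 2023.

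\bibitem[RZ1]{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.

\bibitem[RZ2]{RZ2} M. Rapoport and Th. Zink, \emph{A finiteness theorem in the Bruhat-Tits building: an application of Landvogt's embedding theorem}, Indag. Math. \textbf{10} (1999).

\bibitem[VW]{VW} E. Viehmann and T. Wedhorn, \emph{Ekedahl-Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013).

\bibitem[Ya]{Yang} J. Yang, \emph{Steinness of the basic $\GL_n$ local Shimura tower in odd rank}, arXiv:2609.22921.

\bibitem[Zhu1]{Zhu1} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).

\bibitem[Zhu2]{Zhu2} X. Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\bibitem[Zhu3]{Zhu3} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

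\end{thebibliography}

\end{document}
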